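\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand\setm{\setminus}
\newcommand\inv{^{-1}}
\newcommand\fG{\mathfrak G}
\newcommand\fH{\mathfrak H}
\newcommand\fK{\mathfrak K}
\newcommand\fQ{\mathfrak Q}

\begin{document}

\title{Groups from Biased Expansions: \\ A Proof by Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{biased expansion} of a graph replaces each edge by a bundle of parallel edges and declares certain circles balanced, in imitation of the circles with product $1$ in a group-labelled graph. Zaslavsky proved that every biased expansion of a 3-connected graph with at least four nodes does come from a group, and that the group is unique. His proof first extends the expansion to a complete graph. We give a short proof that adds no edges: at each node we construct a group of symmetries of the expansion, and these groups fit together to give the labelling. The graph and the bundles may be infinite. One further argument, about spanning trees, recovers the decomposition of 2-connected expansions and the theorem that a multary quasigroup with 3-connected factorization graph is isotopic to an iterated group.
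\end{abstract}

\maketitle
\tableofcontents


\section{Biased expansions and their groups}\label{intro}

A \emph{multary quasigroup} is a nonempty set $\fQ$ with an operation $f:\fQ^k\to\fQ$, $k\geq2$, that is bijective in each argument when the others are held fixed. The product of $k$ elements of a group is an example, and it can be bracketed in every way. Zaslavsky \cite{Z,Zann} showed that a much smaller supply of bracketings already forces a quasigroup to come from a group. He deduced this from a theorem about \emph{biased expansion graphs}, which is the subject of this paper.

\subsection{Factorizations}\label{fact}

A \emph{factorization} of $f$ is an identity
\begin{equation}\label{E:factor}
f(a_1,\ldots,a_k)=g(a_1,\ldots,a_i,h(a_{i+1},\ldots,a_j),a_{j+1},\ldots,a_k),
\end{equation}
where $g,h$ are multary quasigroup operations, $0\leq i<j\leq k$, and $2\leq j-i<k$. If there is none, $f$ is \emph{irreducible}. The \emph{factorization graph} is the circle $C_{k+1}=v_0v_1\cdots v_kv_0$ with a chord $v_iv_j$ for each pair $i,j$ that admits a factorization. We say $f$ is \emph{isotopic to an iterated group} if there are a group $\fG$ and bijections $\alpha_0,\ldots,\alpha_k:\fQ\to\fG$ such that
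$$
\alpha_0(f(a_1,\ldots,a_k))=\alpha_1(a_1)\cdots\alpha_k(a_k).
$$

\subsection{Expansions}\label{expan}

Let $\Delta$ be a loopless graph. Replace each edge $e$ by a nonempty set $F_e$ of parallel copies, its \emph{fiber}. A \emph{lift} of a subgraph of $\Delta$ consists of one member of the fiber of each of its edges. A circle (cycle) of the enlarged graph is either a digon within one fiber or a lift of a circle of $\Delta$. A \emph{biased expansion} $\Omega$ of $\Delta$ is the enlarged graph with some of the lifted circles designated \emph{balanced}, subject to two rules.
\begin{itemize}
\item \emph{Theta property.} If two of the three circles in a theta subgraph of $\Omega$ are balanced, so is the third. (A theta graph consists of three internally disjoint paths between two nodes.)
\item \emph{Circle lifting.} If $e$ is an edge of a circle $C$ of $\Delta$, each lift of $C\setm e$ is completed to a balanced circle by exactly one member of $F_e$.
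\end{itemize}

Orient $\Delta$. We call $\Omega$ a \emph{group expansion} by $\fG$ if each fiber can be labelled bijectively by elements of $\fG$, called \emph{gains}, so that a circle is balanced exactly when the product of its gains is $1$. In this product an edge traversed backwards contributes the inverse of its gain.

A $k$-ary quasigroup gives an expansion of $C_{k+1}$. Every fiber is a copy of $\fQ$, and the lift with $a_i$ on $v_{i-1}v_i$ and $a_0$ on $v_0v_k$ is balanced when $f(a_1,\ldots,a_k)=a_0$. By circle lifting, every biased expansion of $C_{k+1}$ is of this kind.

\subsection{Two ways to find the group}\label{earlier}

That a biased expansion of $K_4$ is a group expansion is the generalized associativity theorem of Acz\'el, Belousov, and Hossz\'u \cite{ABH}. Kahn and Kung \cite{KK} treated larger complete graphs in their work on Dowling geometries. Zaslavsky's theorem \cite[Theorem 4.1]{Z} covers all 3-connected graphs of order at least four. He reduces it to the complete case by a theory of extensions \cite[Section 3]{Z}. One must create a fiber across a theta subgraph, make it compatible with the rest of the graph, show that it is unique and that different new fibers are compatible, and finish with Zorn's Lemma. We know of no other proof of the general theorem. Canonical decompositions of quasigroups have also been studied algebraically, notably by Cheremushkin; see \cite{Krotov} for references.

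Our proof uses neither extensions nor the complete case. A group expansion can be \emph{switched} at a node, by multiplying the gains of all edges leaving that node by one group element, and this preserves balance. We construct the switchings before we have any gains. A lifted path avoiding a node $v$ induces a bijection between two fibers at $v$. Two disjoint paths show that these bijections are sharply transitive, and a path through three neighbors of $v$ shows that they are closed under composition. The permutations that commute with them are the switchings at $v$.

Several ingredients are borrowed. Lemma \ref{L:tree} is standard; compare \cite[Lemma 2.3]{Z}. The bijections at a node induced by one fixed balanced lift appear in Zaslavsky's treatment of complete graphs, and our way of comparing paths by the theta property is that of his Theta Extension Lemma. Recognizing a group from a regular group of translations or projectivities is classical for loops and nets; see \cite{BS}. Treating the balanced lifts as a set with one coordinate for each edge is the viewpoint of Mat\'u\v{s}'s partition representations \cite{Matus}. The exchange of leaves in Section \ref{extension} is a known device, for which see Lov\'asz \cite{Lovasz}.

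\subsection{Overview}\label{ov}

We give new proofs of the following results of \cite{Z}.
\medskip

\emph{The main theorem.}
\begin{itemize}
\item A biased expansion of a 3-connected graph of order at least four is a group expansion by a unique group (Theorem \ref{T:main}).
\end{itemize}
\medskip

\emph{Its applications.}
\begin{itemize}
\item Expansions of finite 2-connected graphs decompose into group expansions and irreducible quasigroups (Theorem \ref{T:structure}).
\item A quasigroup of arity at least three with 3-connected factorization graph is isotopic to an iterated group (Theorem \ref{T:quasi}).
\end{itemize}
\medskip

The proof of the main theorem is complete at the end of Section \ref{group}. Section \ref{extension} is needed only for the applications.


\section{Preliminaries}\label{prelim}

\subsection{Graphs}\label{graphs}

Graphs may be infinite unless we say otherwise. A graph with more than $m$ nodes is \emph{$m$-connected} if it is connected after the deletion of any set of fewer than $m$ nodes. The only outside result in the main proof is the following case of Menger's theorem, which holds for infinite graphs too \cite[Sections 3.3 and 8.4]{Diestel}. In a simple 2-connected graph, any two nodes are joined by two internally disjoint paths, and for distinct nodes $a,b,c$ there is an $ac$-path through $b$.

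Parallel edges can be disregarded. If $e'$ is parallel to $e$, the balanced digons pair $F_{e'}$ bijectively with $F_e$. By the theta property, replacing an edge by its partner in any other circle does not affect balance. Keep one edge from each parallel class of $\Delta$. Gains for the resulting expansion then extend to $\Omega$, if we orient parallel edges alike and give partners equal gains. \emph{From now on $\Delta$ is simple.}

\subsection{Balanced lifts}\label{lifts}

A lift is \emph{balanced} if all its circles are. Let $X$ be the set of balanced lifts of the whole graph $\Delta$. For $x\in X$, write $x(e)$ and $x(P)$ for its parts over an edge $e$ and a subgraph $P$.

\begin{lem}[Tree Lemma]\label{L:tree}
If $\Delta$ is connected, each lift of a spanning tree $T$ lies in exactly one $x\in X$. Hence each lift of a forest lies in some $x\in X$.
\end{lem}

\begin{proof}
The lift of an edge outside $T$ is forced by its fundamental circle. We show that the resulting lift of each circle $C$ is balanced, by induction on the number $m$ of edges of $C$ outside $T$. The case $m=1$ holds by construction. If $m\geq2$, deleting these edges breaks $C$ into $m$ pieces. A shortest path in $T$ between different pieces forms a theta graph with $C$. Its other two circles each have fewer than $m$ edges outside $T$, so the theta property applies.
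\end{proof}

For a node $v$, the \emph{$v$-class} $[x]_v$ is the set of members of $X$ that agree with $x$ on $\Delta\setm v$.

\begin{lem}\label{L:class}
If $\Delta$ is 2-connected and $e$ is an edge at $v$, then $y\mapsto y(e)$ is a bijection $[x]_v\to F_e$.
\end{lem}

\begin{proof}
Take a spanning tree $S$ of $\Delta\setm v$. By the Tree Lemma for $\Delta\setm v$, the class $[x]_v$ consists of the members of $X$ that contain $x(S)$. Now apply the Tree Lemma to $S\cup e$.
\end{proof}


\section{The group at a node (3-connection)}\label{group}

\begin{thm}[{Zaslavsky \cite[Theorem 4.1]{Z}}]\label{T:main}
If $\Delta$ is 3-connected and has at least four nodes, then any biased expansion $\Omega$ of $\Delta$ is a group expansion, and the group is determined up to isomorphism.
\end{thm}

There is no restriction on the cardinality of $\Delta$ or of the fibers. Fix one balanced lift $o\in X$. A group acts \emph{regularly} on a set if, for any $s,t$ in the set, exactly one group element takes $s$ to $t$.

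\begin{lem}[Switching Lemma]\label{L:switch}
For each node $v$ there is a group $\fG_v$ of permutations of the edges of $\Omega$ that acts regularly on each fiber at $v$, fixes all other edges, and maps $X$ to itself.
\end{lem}

\begin{proof}[Proof of Lemma]
Let $e=va$ and $f=vb$ be distinct edges and let $x\in X$. By Lemma \ref{L:class} there is a bijection
$$
\tau^x_{ef}:F_e\to F_f,\qquad y(e)\mapsto y(f)\quad\text{for } y\in[x]_v .
$$
Its inverse is $\tau^x_{fe}$, and $\tau^x_{fg}\tau^x_{ef}=\tau^x_{eg}$ for any third edge $g$ at $v$. By circle lifting, any $ab$-path $P$ in $\Delta\setm v$ computes it:
\begin{equation}\label{E:tau}
\tau^x_{ef}(s)=t \iff \{s,t\}\cup x(P)\text{ is balanced.}
\end{equation}
Put $H_{ef}=\{\tau^x_{ef}:x\in X\}$. Note that $\Delta\setm v$ is 2-connected.

\emph{Step 1. For $s\in F_e$ and $t\in F_f$, exactly one member of $H_{ef}$ takes $s$ to $t$.}
There is one, because some $x\in X$ contains $s$ and $t$. Suppose $\tau^x_{ef}$ and $\tau^y_{ef}$ both take $s$ to $t$. Choose two internally disjoint $ab$-paths $P,R$ in $\Delta\setm v$. The path $\{s,t\}$ forms balanced circles with $x(P)$ and with $y(R)$, so $x(P)\cup y(R)$ is balanced. By the theta property again, any other lift $\{s',t'\}$ of $\{e,f\}$ forms a balanced circle with $x(P)$ if and only if it does so with $y(R)$. By \eqref{E:tau}, $\tau^x_{ef}=\tau^y_{ef}$.

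\emph{Step 2. If $e=va$, $f=vb$, $g=vc$ are distinct, then $H_{fg}H_{ef}\subseteq H_{eg}$.}
Take a path in $\Delta\setm v$ that consists of an $ab$-path $P$ followed by a $bc$-path $R$. Given $x,y\in X$, the lifted path $x(P)\cup y(R)$ lies in some $z\in X$. By \eqref{E:tau},
$$
\tau^y_{fg}\tau^x_{ef}=\tau^z_{fg}\tau^z_{ef}=\tau^z_{eg}.
$$

\emph{Step 3. The group.}
Identify every fiber at $v$ with the set $[o]_v$, by Lemma \ref{L:class}. Then each $H_{ef}$ is a set of permutations of $[o]_v$, and it contains the identity $\tau^o_{ef}$. Step 2 therefore gives $H_{ef}\subseteq H_{eg}$ and $H_{fg}\subseteq H_{eg}$. So $H_{ef}$ is unchanged when either subscript is replaced by a third edge. As $v$ has degree at least three, all the $H_{ef}$ are one set $\fH$. This set is closed under inversion and, by Step 2, under composition. By Step 1 it is a regular permutation group.

We may thus identify $[o]_v$ with $\fH$ so that $\fH$ acts by left multiplication. Let $\fG_v$ be the group of right multiplications, acting on all the fibers at $v$ at once and fixing all other edges. It is regular on each of these fibers and commutes with every $\tau^x_{ef}$. Given $\sigma\in\fG_v$ and $x\in X$, choose $e$ at $v$ and let $y\in[x]_v$ have $y(e)=\sigma x(e)$. For every other edge $f$ at $v$,
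$$
y(f)=\tau^x_{ef}\,\sigma x(e)=\sigma\,\tau^x_{ef}x(e)=\sigma x(f).
$$
Hence $\sigma x=y\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For distinct nodes $u,v$, the groups $\fG_u$ and $\fG_v$ commute. Indeed, a commutator of their elements maps $X$ to itself and fixes every edge that does not join $u$ to $v$. By circle lifting, a member of $X$ is determined by its edges outside any one fiber. So the commutator fixes each $x\in X$, and hence every edge of $\Omega$.

The full direct product $\Gamma=\prod_v\fG_v$ therefore acts on the edges of $\Omega$, with $\gamma$ acting on the fiber of $uv$ as $\gamma_u\gamma_v$. It maps $X$ to itself, since only finitely many factors affect any one circle. Define
$$
\fG=\{\gamma\in\Gamma:\gamma o=o\}.
$$
For an edge $e=uv$, an element $\gamma\in\Gamma$ fixes $o(e)$ if and only if
\begin{equation}\label{E:fix}
\gamma_v\,o(e)=\gamma_u\inv o(e).
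\end{equation}
By regularity, each choice of $\gamma_u$ gives exactly one solution $\gamma_v$. Working outward from a node $r$ along a spanning tree $T$, we see that each element of $\fG_r$ is the $r$-component of exactly one $\gamma$ that fixes $o(T)$. By the Tree Lemma this $\gamma$ fixes $o$. Thus \emph{the projection $\fG\to\fG_r$ is an isomorphism for every node $r$.}

Now we assign gains. For $e$ oriented from $u$ to $v$ and $g\in\fG$, give the edge $g_u\,o(e)$ the gain $g$. This labels $F_e$ bijectively by $\fG$. Given any function $\eta$ from the nodes to $\fG$, define $\gamma\in\Gamma$ by $\gamma_w=\eta(w)_w$. By \eqref{E:fix} applied to $\eta(v)$,
$$
\gamma o(e)=\eta(u)_u\,\eta(v)_v\,o(e)=\big(\eta(u)\eta(v)\inv\big)_u\,o(e).
$$
So the lift of $\Delta$ with gains $\eta(u)\eta(v)\inv$ is $\gamma o$, which is balanced.

Suppose a lifted circle $w_0w_1\cdots w_l$, with $w_l=w_0$, has successive gains $g_1,\ldots,g_l$ whose product is $1$. Choosing $\eta(w_i)=(g_1\cdots g_i)\inv$ places it in such a lift, so it is balanced. Conversely, given a balanced circle, replace one edge within its fiber so as to make the product $1$. The result is balanced, so by circle lifting nothing was changed. Hence $\Omega$ is a group expansion by $\fG$.

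For uniqueness, suppose $\Omega$ is a group expansion by $\fK$. Take distinct edges $e,f$ at a node $v$, which we may orient toward $v$. In terms of gains, \eqref{E:tau} says that $\tau^x_{ef}$ is left multiplication by the gain of $x(P)$, read from $b$ to $a$. That gain takes every value in $\fK$. So the permutations $\tau^y_{fe}\tau^x_{ef}$ of $F_e$, for $x,y\in X$, form a group isomorphic to $\fK$, and they are defined by $\Omega$ alone.
\end{proof}


\section{Adding edges (extension)}\label{extension}

To apply the theorem to a quasigroup, we need an expansion of its whole factorization graph. One proposition supplies this and all the other extensions we use. In this section $\Delta$ is finite and 2-connected. An \emph{extension} of $\Omega$ is a biased expansion of a simple supergraph on the same nodes whose restriction to $\Delta$ is $\Omega$.

Let $u,v$ be nonadjacent nodes. Call a map $h$ from $X$ to a set a \emph{latent edge} between $u$ and $v$ if there are two internally disjoint $uv$-paths such that, for each of them, $h(x)$ is a function of the lift of that path in $x$, bijective in each edge separately.

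\begin{prop}[Simultaneous Extension]\label{P:extend}
Let $\Delta'$ be a simple graph obtained by adding edges to $\Delta$. If each new edge $e$ has a latent edge $h_e$ between its ends, then $\Omega$ extends to $\Delta'$.
\end{prop}

\begin{proof}
For a new edge $e$, let $F_e$ be the range of $h_e$ and put $x(e)=h_e(x)$. Each $x\in X$ is now a lift of $\Delta'$. We keep the classes $[x]_w$ defined by $\Delta$. For every edge $e$ of $\Delta'$:
\begin{enumerate}
\item[($*$)] the map $y\mapsto y(e)$ is a bijection from each $w$-class to $F_e$ if $w$ is an end of $e$, and is constant on each $w$-class otherwise.
\end{enumerate}
For old edges this is Lemma \ref{L:class}. For a new edge, each of its two paths has just one edge at either end, and any other node is avoided by one of the paths.

\emph{Step 1. Trees.} Call a spanning tree of $\Delta'$ \emph{good} if each of its lifts lies in exactly one $x\in X$. Let $S$ be a spanning tree of $\Delta'\setm w$ and $e$ an edge at $w$. By ($*$), $S\cup e$ is good if and only if $[x]_w\mapsto x(S)$ is a bijection from the $w$-classes to the lifts of $S$. This condition does not involve $e$, so reattaching a leaf preserves goodness.

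We claim that spanning trees $T,T'$ with a common subtree $U$ are both good or both not. Use downward induction on the order of $U$; if $U$ spans, then $T=T'$. Otherwise take edges $e\in T$ and $e'\in T'$ that lead from $U$ to nodes $w$ and $w'$ outside it. If $w\neq w'$, extend $U\cup\{e,e'\}$ to a spanning tree, and compare it with $T$ and $T'$ by induction. If $w=w'$, extend $U$ to a spanning tree $S$ of the connected graph $\Delta'\setm w$. Compare $T$ with $S\cup e$ and $T'$ with $S\cup e'$ by induction, and reattach the leaf $w$. This proves the claim. Since $U$ may be a single node and the spanning trees of $\Delta$ are good, all spanning trees are good.

\emph{Step 2. Circles.} Declare a lifted circle of $\Delta'$ balanced if it lies in some $x\in X$. Over $\Delta$ this is the original notion. Let $e$ lie on a circle $C$, and extend $P=C\setm e$ to a spanning tree $T$. Since $T$ is good, every lift of $P$ has a balanced completion.

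To see that the completion is unique, suppose $x(P)=y(P)$. Visit the nodes outside $P$ in order of their distance from $P$ in $T$. At each such node $w$, change $x$ within its $w$-class so that it agrees with $y$ on the edge of $T$ leading from $w$ toward $P$. By ($*$), this disturbs neither $x(C)$ nor the edges already treated. The final lift agrees with $y$ on $T$, so it is $y$. Hence $x(e)=y(e)$.

\emph{Step 3. Thetas.} Suppose two circles of a lifted theta graph are balanced. Delete from each an edge that is not in the other. The remaining tree lies in some $x\in X$. By Step 2, $x$ contains both deleted edges, so the third circle is balanced. Any theta subgraph that is not a lift contains two edges of one fiber, and has at most one balanced circle by Step 2.
\end{proof}

There are two natural sources of latent edges.

\begin{exam}[\emph{Factorizations}]\label{X:factor}
Suppose the restriction of $\Omega$ to a chordless circle is the expansion by a quasigroup that factors as in \eqref{E:factor}. On a balanced lift, $h(a_{i+1},\ldots,a_j)$ is a function of one arc from $v_i$ to $v_j$. It is also the unique solution $z$ of
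$$
g(a_1,\ldots,a_i,z,a_{j+1},\ldots,a_k)=a_0,
$$
so it is a function of the other arc. Both functions are bijective in each variable. Thus $h$ defines a latent edge between $v_i$ and $v_j$.
\end{exam}

\begin{exam}[\emph{Theta graphs}]\label{X:theta}
Let nonadjacent nodes $u,v$ be joined by internally disjoint paths $P_1,P_2,P_3$. For $i\neq j$, write $x\equiv_{ij}y$ if $x(P_i)\cup y(P_j)$ is balanced. Since $x$ and $y$ are balanced, the theta property lets us replace either subscript by the third index. So all six relations are one relation $\equiv$, which is reflexive and symmetric. It is transitive by the theta property of $x(P_1)\cup y(P_2)\cup z(P_3)$. The equivalence class of $x$ depends only on $x(P_1)$, and by circle lifting it does so bijectively in each edge. The same holds for $P_2$, so the class of $x$ is a latent edge between $u$ and $v$.
\end{exam}


\section{Decomposition and factorization}\label{appl}

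\subsection{Expansions of 2-connected graphs}

Suppose $\Delta$ is the union of two subgraphs that share only an edge $e$ and its ends. By circle lifting and the theta property, a lifted circle contained in neither side is balanced exactly when some member of $F_e$ forms a balanced circle with each of its halves. Thus $\Omega$ is determined by its restrictions to the two sides; it is their \emph{expanded edge amalgamation}.

\begin{thm}[{see \cite[Section 6]{Z}}]\label{T:structure}
Every biased expansion of a finite 2-connected simple graph has a maximal extension. Any such extension is built by expanded edge amalgamation from group expansions of complete graphs and expansions of circles by irreducible multary quasigroups.
\end{thm}

\begin{proof}
A maximal extension exists by finiteness. Call it $\Omega$, with base graph $\Delta$. By Proposition \ref{P:extend} it has no latent edges. By the two examples, every chordless circle carries an irreducible quasigroup, and any two nodes joined by three internally disjoint paths are adjacent.

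Let $D$ be an induced 2-connected subgraph that is neither complete nor a circle. We claim that two adjacent nodes separate $D$. As $D$ has nonadjacent nodes, Menger's theorem gives a separating pair $a,b$. If $a,b$ are not adjacent, shortest $ab$-paths through two components of $D\setm\{a,b\}$ form a chordless circle $C$ of length at least four. Since $D\neq C$, deleting the nodes of $C$ leaves a component $K$. Any two neighbors of $K$ on $C$ are joined by three internally disjoint paths, so they are adjacent. There are at least two such neighbors and $C$ has no triangle, so there are exactly two. They separate $K$ from the rest of $C$, which proves the claim.

Hence $D$ is the union of two smaller induced 2-connected subgraphs that share only an edge and its ends. Starting with $\Delta$, we split in this way until only chordless circles and complete graphs of order at least four remain. Theorem \ref{T:main} applies to the latter.
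\end{proof}

\subsection{Multary quasigroups}

The following statement, reportedly conjectured by Belousov, now needs only a few lines.

\begin{thm}[{Zaslavsky \cite[Theorem 8.2]{Z}}]\label{T:quasi}
A $k$-ary quasigroup, finite or infinite, with $k\geq3$ and with 3-connected factorization graph is isotopic to an iterated group.
\end{thm}

\begin{proof}
By Example \ref{X:factor} and Proposition \ref{P:extend}, its expansion of $C_{k+1}$ extends to the factorization graph. By Theorem \ref{T:main} the extension is a group expansion. Orient each edge of $C_{k+1}$ from its lower to its higher subscript. Let $\alpha_i$ be the gain labelling on $v_{i-1}v_i$, and $\alpha_0$ that on $v_0v_k$. Then $f(a_1,\ldots,a_k)=a_0$ if and only if $\alpha_1(a_1)\cdots\alpha_k(a_k)=\alpha_0(a_0)$.
\end{proof}


\section{Postscript}\label{ps}

The Switching Lemma shows why the triangle must be excluded. For $\Delta=K_3$, the set $H_{ef}$ consists of the translations of an arbitrary binary quasigroup. It is still sharply transitive, but there is no third edge at $v$ to make it closed under composition. The associative law enters in Step 2 of that lemma, where two lifted paths are joined end to end.

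We have not revisited the further results of \cite{Z}, such as the extension theory of infinite graphs, the criterion for an amalgamation to be maximal, and the test by four-node minors. None of them is used above.


\end{document}
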